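\documentclass{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Cell}{\mathit{Cell}}
\newcommand{\Tile}{\mathit{Tile}}
\newcommand{\Find}{\mathit{Find}}
\newcommand{\Is}{\mathit{Is}}
\newcommand{\Do}{\mathit{Do}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\DLC}{DL-Lite$_{\text{core}}$}

\title{On the entailment problem for guarded ontologies\\ and a fixed query with negation: a dichotomy}
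\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the unions of conjunctive queries with inequalities whose entailment from
guarded negation ontologies is decidable. We do the same for unions of conjunctive queries
with negation.

In both cases one combinatorial property of the query is responsible. If the query has it, then
entailment is decidable, and countermodels can be chosen finite. If it does not, then entailment is
undecidable already for one fixed ontology, with only the data as input.
\end{abstract}

\section{Our contribution}

We prove five theorems. Three definitions are needed to state them.

A {\em query} is a Boolean union of conjunctive queries, without constants, whose literals are
relational atoms, negated relational atoms, and inequalities between distinct variables. Two variables of a
conjunctive query are {\em adjacent} if they occur together in one of its positive atoms. A negated atom, or an
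inequality, is {\em clique-guarded} if its distinct variables are pairwise adjacent.

An {\em ontology} is a sentence of guarded negation logic GNFO \cite{BCS}, with equality and constants, over any relational
signature. So it is built from atoms by means of $\wedge$, $\vee$, $\exists$, and $\alpha\wedge\neg\varphi$, where the atom
$\alpha$ contains all free variables of $\varphi$. This covers the sentences of the guarded fragment GF, frontier-guarded
existential rules, and description logics from \DLC{} to $\mathcal{ALCHIO}$. We write $\OO\models q$ if the query $q$ is true in
every model of $\OO$.

Call a structure {\em $q$-free} if $q$ is false in it. For a structure $D$ and a set $B$ of its elements, let $D^t_B$ consist of
$t$ copies of $D$ which share $B$ and are otherwise disjoint, with no atoms besides those of the copies.
The set $B$ is a {\em seam} of $D$ if $D^t_B$ is $q$-free for every $t$.

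\begin{center}
The query $q$ is {\bf tame} if, in every $q$-free structure,\\ every finite set is contained in a finite seam.
\end{center}

\begin{theorem}\label{t:tame}
For every tame query $q$, the problem

\smallskip\noindent
{\em Given an ontology $\OO$, does $\OO\models q$?}

\smallskip\noindent
is decidable. If $\OO\not\models q$, then $\OO$ has a countable $q$-free model of finite treewidth.
\end{theorem}

At the other extreme, say that $q$ is {\em hard} if there is a single ontology $\OO$ for which the problem
``given a finite set $\AAA$ of ground atoms, does $\OO\wedge\AAA\models q$?'' is complete for the recursively
enumerable (r.e.) sets.

\begin{theorem}\label{t:neq}
Let $q$ be a union of conjunctive queries with inequalities or, more generally, a query whose negated atoms are all
clique-guarded. If $q$ is not tame, then it is hard, and the ontology witnessing this can be written in GF.
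\end{theorem}

\begin{theorem}\label{t:neg}
Let $q$ be a union of conjunctive queries with negation, and without inequalities. If $q$ is not tame, then it is hard.
Moreover, $q$ is tame if and only if it is equivalent to a query without inequalities whose negated atoms are all clique-guarded,
and one can decide, given $q$, whether this is so.
\end{theorem}

Call a conjunctive query {\em plain} if its negated atoms are clique-guarded, and the two variables of each inequality are either
adjacent or lie in different connected components of the adjacency graph.

\begin{theorem}\label{t:sjf}
Every union of plain conjunctive queries is tame. Conversely, let $q$ be a conjunctive query, with inequalities and negation, in which
every variable occurs in a positive atom and no relation symbol occurs twice. If $q$ is not plain, then it is hard.
\end{theorem}

\begin{theorem}\label{t:fin}
If $q$ is tame and $\OO\not\models q$, then $\OO$ has a finite $q$-free model. For each of the hard queries of
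Theorems \ref{t:neq}--\ref{t:sjf}, it is undecidable whether it holds in all finite models of a given ontology.
\end{theorem}

Together they give the following picture.

\begin{corollary}\label{c:all}
Let $q$ be a union of conjunctive queries with inequalities, or a union of conjunctive queries with negation. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item[(1)] $q$ is tame;
\item[(2)] entailment of $q$ is decidable;
\item[(3)] entailment of $q$ over finite models is decidable;
\item[(4)] every ontology with a $q$-free model has a finite one;
\item[(5)] every ontology with a $q$-free model has a countable one of finite treewidth.
\end{enumerate}
\end{corollary}

Indeed, (1) implies the other conditions, and the failure of (1) refutes (2) and (3). Each of (4) and (5) makes non-entailment
r.e.\ (for (5), see the end of Section \ref{s:tame}), and so implies (2).

\subsection{Earlier work, and what we borrow from it}

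Undecidability of entailment for queries with inequalities or negation was established for weaker and weaker languages by Rosati \cite{Ros}
and by Guti\'errez-Basulto, Ib\'a\~nez-Garc\'ia, Kontchakov and Kostylev \cite{GIKK}. Marcinkowski and Ostropolski-Nalewaja
reached \DLC{} with a single conjunctive query, first for inequalities \cite{MO25}, which is the starting point of our paper, and then
for safe negation under the standard semantics \cite{MO26}. These papers construct queries that serve a reduction. Here the query is given and arbitrary.

On the positive side, entailment was known to be decidable for queries with guarded and clique-guarded negation \cite{BGO,BCS}, and, over
DL-Lite, for some restricted uses of inequality \cite{GIKK,CLP}. Theorem \ref{t:tame} goes beyond such syntactic conditions. For example, let
$$q_1 \;=\; \exists x,y,y'\;\; R(x,y)\wedge R(x,y')\wedge y\neq y'.$$
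In a $q_1$-free structure $R$ is a partial function, and the seams are the sets closed under it. So $q_1$ is not tame, and Theorem \ref{t:neq} for
$q_1$ gives Gr\"adel's theorem that GF with a functional relation is undecidable \cite{Gra}. But
$q_1\vee \exists x,y,z\, (R(x,y)\wedge R(y,z))$ is tame.

Tree-like models are the usual explanation of why guarded logics are decidable \cite{Gra}. The implication from (2) to (5) says that, for our
queries, decidability never occurs without them. In this respect it resembles Seese's theorem on monadic second-order theories \cite{See}. We know of no
earlier characterization of the queries with decidable entailment.

The idea behind tameness comes from the work of Cherlin, Shelah and Shi on universal graphs \cite{CSS}. Let $\CC$ be a finite set of finite
connected graphs, and let $q_\CC$ say that a binary relation has a loop, or is not symmetric, or contains a member of $\CC$ as a
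not necessarily induced subgraph. By \cite[Lemma 5 and Theorem 3]{CSS}, $q_\CC$ is tame exactly when the theory of existentially closed
$\CC$-free graphs is $\aleph_0$-categorical. So Theorems \ref{t:tame} and \ref{t:neq} show that
{\em satisfiability of GF over $\CC$-free graphs is decidable if and only if this theory is $\aleph_0$-categorical}
(the sentence may use further relation symbols). For instance, it is decidable if we forbid two triangles sharing one vertex, by \cite{CSS}, and undecidable if we forbid the
cycle of length four, by \cite{FK}.

Our Lemmas \ref{l:tree} and \ref{l:block} adapt arguments from \cite[Lemmas 4 and 1]{CSS}. The finite models of Theorem \ref{t:fin} rely on a theorem of
Otto \cite{Ott}, which is used nowhere else. The main new construction is in Section \ref{s:succ}. It turns an arbitrary failure of tameness,
however irregular, into a functional successor relation.

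\subsection{A remark about the scope of the theorems}

Our ontologies may use equality, so the Unique Name Assumption can be adopted or not, and the proofs work either way.
No closed world assumption is made.

The positive results apply to \DLC{} and to every other logic contained in GNFO. The negative ones use ontologies richer than \DLC{}, so they do not
imply the theorems of \cite{MO25,MO26}. Some extra power is necessary: $q_1$ is not tame, but \DLC{} with a functional role is decidable.

Two questions are left open. First, for a query which mixes inequalities with negated atoms that are not clique-guarded,
we prove that tameness is sufficient for decidability, but we prove it necessary only in the case covered by Theorem \ref{t:sjf}.
Second, we give no algorithm that tests tameness for all unions of conjunctive queries with inequalities. For the queries $q_\CC$ the existence of such an algorithm is
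a question of Cherlin \cite{Che}.

\subsection{How the paper is organized}

Section \ref{s:source} recalls the tiling problems we reduce from, and Section \ref{s:tools} collects the tools.
Theorems \ref{t:tame}--\ref{t:sjf} are proved, in this order, in Sections \ref{s:tame}--\ref{s:sjf}.
Section \ref{s:fin} is about finite entailment.

\section{Our source of undecidability}\label{s:source}

A {\em domino system} is a triple $\TT=(\Theta,\Hor,\Ver)$, with $\Theta$ a finite set and $\Hor,\Ver\subseteq\Theta^2$. A {\em tiling} is a map
$\tau:\NN^2\to\Theta$ such that $(\tau(i,j),\tau(i+1,j))\in\Hor$ and $(\tau(i,j),\tau(i,j+1))\in\Ver$ for all $i,j$.
It {\em starts with} the word $t_0\ldots t_r$ if $\tau(i,0)=t_i$ for $i\leq r$. It has {\em period} $p\geq 1$ if $\tau(i+p,j)=\tau(i,j+p)=\tau(i,j)$ for all $i,j$.

\begin{fact}\label{f:domino}
(i) For some domino system, the set of words with which no tiling starts is r.e.-complete.

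\noindent
(ii) The domino systems with no tiling are recursively inseparable from those with a periodic tiling.
\end{fact}

Part (i) is the usual encoding of a universal Turing machine, with the word holding the input. Part (ii) is due to Gurevich and Koryakov. See \cite{BGG}.

\section{Preparing the tools}\label{s:tools}

Throughout, $q$ is a query over a finite signature $\sigma$ of relation symbols of positive arity, and $m\geq 2$ bounds the number of variables in each of its disjuncts.
A {\em match} is a satisfying assignment of a conjunctive query. Substructures and embeddings are always induced, and $D[X]$ is the substructure of $D$ on $X$.
An embedding is {\em over} $T$ if it fixes $T$ pointwise. Note that a structure is $q$-free if and only if all its substructures with at most $m$ elements are.

\subsection{Gluing}

Suppose structures $D_1,\ldots,D_t$ pairwise intersect in the same set $B$, and induce the same structure on it. To {\em glue} them is to take their union. For $t=2$ we
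write $D_1\oplus_B D_2$.

\begin{observation}\label{o:local}
Let $D$ be $q$-free and $B\subseteq D$.

\noindent
(i) If $B$ is a seam of $D$ and $X\subseteq D$, then $B\cap X$ is a seam of $D[X]$.

\noindent
(ii) $B$ is not a seam of $D$ if and only if there are $S\subseteq B$ and $W\subseteq D\setminus B$ such that $|S\cup W|\leq m$ and $D[S\cup W]^m_S\models q$.
\end{observation}

\begin{proof}
$D[X]^t_{B\cap X}$ is a substructure of $D^t_B$. A match in $D^t_B$ lies within $m$ of the copies, and projects onto at most $m$ elements of $D$.
\end{proof}

\begin{observation}\label{o:clique}
Let $G$ be glued from $D_1,\ldots,D_t$, and let $h:G\to E$ be a map whose restriction to each $D_i$ is an embedding. If $g$ is a match of a conjunctive query in $G$, then
$h\circ g$ satisfies all its positive atoms and all its clique-guarded literals.
\end{observation}

\begin{proof}
Each atom of $G$ lies in one $D_i$. Hence $g$ sends every set of pairwise adjacent variables into one $D_i$.
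\end{proof}

\subsection{Existentially closed structures and profiles}

A $q$-free structure $D$ is {\em existentially closed}, or {\em e.c.}, if for every $q$-free extension $E$ of $D$, and all finite $T\subseteq D$ and $X\subseteq E$,
the structure $E[T\cup X]$ embeds in $D$ over $T$. Every $q$-free structure has an e.c.\ extension, which can be taken countable if the structure is
countable \cite{Hod}.

The {\em profile} of a tuple $\bar b$ in $D$ is the set of quantifier-free types of the tuples $\bar b\bar w$, for $\bar w\in D^m$. Tuples of a given
length have finitely many possible profiles, each first-order definable. The profile of $\bar b$ determines the profiles of its subtuples. By Observation \ref{o:local}(ii), in
$q$-free structures it also determines whether $\bar b$ enumerates a seam. A bijection between finite sets {\em preserves profiles} if it sends an enumeration of the first set to a tuple with the same profile.

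If $D$ is e.c., then its tuples keep their profiles in every $q$-free extension of $D$. In particular, its finite seams remain seams.

\begin{lemma}\label{l:bound}
If $q$ is tame, then for every $k$ there is $n$ such that, in every $q$-free structure, every set of at most $k$ elements lies in a seam of at most $n$ elements.
\end{lemma}

\begin{proof}
For each $n$, a first-order formula says that $x_1,\ldots,x_k$ lie in no seam of size at most $n$. These formulas are jointly inconsistent with $\neg q$. Apply compactness.
\end{proof}

\subsection{Gluing along a tree}

Take a tree, and a copy $D_t$ of $D$ for each of its nodes $t$. For each edge $\{t,t'\}$ choose a profile-preserving bijection between a finite seam of $D_t$ and a finite seam of $D_{t'}$,
and identify the elements it pairs. Call the result a {\em tree of copies} of $D$. Every $D_t$ is an induced substructure of it.

\begin{lemma}\label{l:tree}
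If $D$ is e.c., then every tree of copies of $D$ is $q$-free.
\end{lemma}

\begin{proof}
It is enough to consider finite trees, and we use induction on their size. Removing a leaf, write the structure as $G\oplus_B D'$. Here $G$ is $q$-free, $D'$ is the copy at the leaf, and
$B$ is a seam of the neighbouring copy $D''\subseteq G$. As $D''$ is e.c., $B$ is a seam of $G$.

Let $W\subseteq D'\setminus B$ have at most $m$ elements. Since $B$ has the same profile in $D'$ and $D''$, the structure $D'[B\cup W]$ embeds in $G$ over $B$. So
$G\oplus_B D'[B\cup W]$ embeds in $G^2_B$, which is $q$-free. As $W$ was arbitrary, $G\oplus_B D'$ is $q$-free.
\end{proof}

\begin{lemma}\label{l:meet}
If $B$ and $B'$ are finite seams of an e.c.\ structure $D$, then so is $B\cap B'$.
\end{lemma}

\begin{proof}
Arrange copies $D_0,D_1,\ldots$ of $D$ in a path, gluing them alternately along $B$ and along $B'$, by the identity. The result is $q$-free by Lemma \ref{l:tree}.
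An element outside $B\cap B'$ lies in one copy or in two consecutive ones. Hence $D_0,D_3,\ldots,D_{3(t-1)}$ together induce $D^t_{B\cap B'}$.
\end{proof}

\section{Proof of Theorem \ref{t:tame}}\label{s:tame}

Let $q$ be tame, and let $\OO$ be an ontology with a $q$-free model.

\subsection{Simplifying the ontology}\label{s:simplify}

A {\em rule} is a sentence $\forall\bar x\,(\alpha\to\gamma)$, where $\alpha$ is an atom (possibly an equality) containing all of $\bar x$, and $\gamma$ is existential positive.
We may assume that $\OO$ is a conjunction of rules, and that its relation symbols belong to $\sigma$.

To see this, take an innermost subformula $\alpha\wedge\neg\gamma$ of $\OO$, and let $\bar x$ be the variables of $\alpha$. (If there are none, first rewrite $\neg\gamma$ as
$\exists x\,(x=x\wedge\neg\gamma)$.) Replace the subformula by $R(\bar x)$, for a fresh symbol $R$, and define $R$ by the sentences
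$$\forall\bar x\,(R(\bar x)\to\alpha),\qquad \forall\bar x\,(\alpha\to R(\bar x)\vee\gamma),\qquad \neg\exists\bar x\,(R(\bar x)\wedge\gamma).$$
When no negation is left, $\OO$ has become an existential positive sentence, which is a rule with guard $x=x$. So we have rules, and sentences $\neg\delta$ with $\delta$ existential positive.
In each $\delta$ replace every constant $c$ by an existentially quantified variable satisfying a fresh unary predicate $P_c$, and add $P_c(c)$ to the rules. After equalities are
eliminated by substitution, $\delta$ is a union of conjunctive queries with positive atoms only. Delete $\neg\delta$ from the ontology, and add $\delta$ to $q$ as a disjunct.

The countermodels of the old pair are exactly the reducts of the countermodels of the new one. The new query is still tame: $D^t_B$ maps homomorphically onto $D$, so if $\delta$
is false in $D$, then it is false in $D^t_B$.

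\medskip
Now fix a countable $q$-free model $M$ of $\OO$, and a countable e.c.\ structure $D$ extending its $\sigma$-reduct. Let $k$ be the number of constants plus the number of quantified
variables in $\OO$, counted with repetitions, and take $n$ from Lemma \ref{l:bound}. A {\em piece} is a seam of $D$ which has at most $n$ elements and contains the interpretations of all the constants.
The choice of $k$ and $n$ gives:

\begin{observation}\label{o:piece}
Let $\forall\bar x\,(\alpha\to\gamma)$ be a rule of $\OO$ and $M\models\alpha(\bar a)$. Then some piece $P'$ contains $\bar a$ and satisfies $M[P'\cap M]\models\gamma(\bar a)$.
\end{observation}

\subsection{A tree-like countermodel}

Fix a piece $P_0$ that meets $M$, and consider the tree of all finite sequences of pieces beginning with $P_0$. Put a copy of $D[P]$ at each sequence ending in $P$.
Glue the copy at $\ldots PP'$ to the copy at $\ldots P$ along $P\cap P'$, by the identity. The result has treewidth less than $n$. By Lemma \ref{l:meet} it is an induced
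substructure of a tree of copies of $D$, so it is $q$-free by Lemma \ref{l:tree}.

Let $E$ be its substructure on the copies of elements of $M$. Each constant has exactly one copy, since it lies in every piece, and we interpret it by this copy.

We check that $E$ satisfies each rule $\forall\bar x\,(\alpha\to\gamma)$. A tuple satisfying $\alpha$ lies in the copy of a single piece $P$, where it represents a tuple $\bar a$ with
$M\models\alpha(\bar a)$. Take $P'$ from Observation \ref{o:piece}. As $\bar a$ lies in $P\cap P'$, our tuple also lies in the copy of $P'$ at the child node. There it satisfies $\gamma$,
with witnesses in $E$. So $E$ is the required model.

\medskip
It remains to deduce decidability. Entailment is r.e., by the completeness of first-order logic. Given a first-order sentence and a number $n$, one can decide whether the sentence
has a countable model of treewidth at most $n$ \cite{Cou}. Doing this for $\OO\wedge\neg q$ and $n=1,2,\ldots$ shows that non-entailment is r.e.\ too.
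This proves Theorem \ref{t:tame}.\qed

\section{Proof of Theorem \ref{t:neq}}\label{s:neq}

In this section all negated atoms of $q$ are clique-guarded. We use this only through the following consequence of Observation \ref{o:clique}, where $h$ is an inclusion, and so preserves all inequalities.

\begin{observation}\label{o:cut}
Let $E$ be $q$-free, and let $X_1,\ldots,X_t\subseteq E$ pairwise intersect in the same set. Then the structure glued from $E[X_1],\ldots,E[X_t]$ is $q$-free.
\end{observation}

As in \cite{MO25}, the falsity of a query with inequalities will serve to make elements equal. Since we did not design $q$, we first have to find out which equalities it enforces.

\subsection{Pins}

A {\em pin} is a triple $(V,S,y)$, where $V$ is a finite $q$-free structure, $S\subseteq V$ and $y\in V\setminus S$, with the following property:

\begin{center}
if $f,f'$ are embeddings of $V$ in a $q$-free structure, and they agree on $S$,\\ then $f'(y)\in f(V)$.
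\end{center}

\begin{lemma}\label{l:pins}
There is a finite set $\Pi$ of pins such that, whenever $D$ is e.c.\ and $B\subseteq D$ is not a seam, there are $(V,S,y)\in\Pi$ and an embedding $f:V\to D$ with
$f(S)\subseteq B$ and $f(y)\notin B$.
\end{lemma}

The proof needs one more lemma. It says that when an e.c.\ structure omits a configuration, there is a small reason for it.

\begin{lemma}\label{l:block}
For every $r$ there is a number $b(r)$ with the following property. Let $D$ be e.c., let $T\subseteq D$ be finite, and let $P$ extend $D[T]$ by $r$ new elements. If $P$ does not embed in $D$ over $T$,
then there is $Z\subseteq D$, with $|Z|\leq b(r)$, such that $P$ does not embed over $T$ in any $q$-free extension of $D[T\cup Z]$.
\end{lemma}

\begin{proof}
For $r=0$ there is nothing to prove. Let $r>0$. The structure $D\oplus_T P$ satisfies $q$, for otherwise $P$ would embed in $D$ over $T$. So there is
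$Z_0\subseteq D\setminus T$, with $|Z_0|\leq m$, such that $D[T\cup Z_0]\oplus_T P\models q$.

Consider the pairs $p\in P\setminus T$, $z\in Z_0$ such that renaming $p$ to $z$ turns $P$ into an extension $P_{p,z}$ of $D[T\cup\{z\}]$.
This extension has $r-1$ new elements, and does not embed in $D$ over $T\cup\{z\}$. The induction hypothesis gives a set $Z_{p,z}$. Let $Z$ be the union of $Z_0$ and all these sets,
and let $b(r)=m+rm\,b(r-1)$.

Suppose $f$ embeds $P$ over $T$ in a $q$-free extension of $D[T\cup Z]$. By Observation \ref{o:cut} and the choice of $Z_0$, we have $f(p)=z$ for some $p\in P\setminus T$ and $z\in Z_0$.
This contradicts the choice of $Z_{p,z}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pins}]
First, the e.c.\ structures are the models of a first-order theory $\Sigma$. Its axioms are $\neg q$ and, for all finite $T\subseteq P$, the following sentence:
every copy of $T$ extends either to a copy of $P$, or to a structure, with at most $b(|P\setminus T|)$ further elements, none of whose $q$-free extensions contains a copy of $P$ over $T$.
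There are finitely many such structures up to isomorphism. The e.c.\ structures satisfy $\Sigma$ by Lemma \ref{l:block}, and the converse is immediate.
By Robinson's test \cite{Hod}, every formula is therefore equivalent, modulo $\Sigma$, to an existential one.

Fix a structure $P$ with at most $m$ elements, and $S\subseteq P$ such that $P^m_S\models q$. Put $W=P\setminus S$, and let $\bar s$ enumerate $S$. We claim that if $P$ is a substructure of an e.c.\ structure $D$,
then there is a pin $(V,S,y)$ with $V\subseteq D$ and $y\in W$.

Suppose first that no element of $W$ is algebraic over $S$, that is, none lies in a finite set definable in $D$ with parameters from $S$. By Neumann's lemma \cite{Hod}, some elementary extension of $D$
then contains $m$ pairwise disjoint realizations of the type of $W$ over $S$. By Observation \ref{o:cut}, $P^m_S$ is $q$-free, which is a contradiction.

So some $y\in W$ belongs to a finite set $Y$ defined by a formula $\varphi(\bar s,\cdot)$, which we may take to be existential. Let $\psi(\bar x)$ be an existential formula equivalent, modulo $\Sigma$, to
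``$\varphi(\bar x,\cdot)$ has exactly $|Y|$ solutions''. Let $V\subseteq D$ be finite and contain $S$, $Y$, and witnesses for $\psi(\bar s)$ and for all $\varphi(\bar s,y')$ with $y'\in Y$.
Consider embeddings $f,f'$ of $V$ in a $q$-free structure $E$ that agree on $S$. Extending $E$, we may assume that it is e.c. Embeddings preserve existential formulas. Hence
$\varphi(f(\bar s),\cdot)$ has exactly $|Y|$ solutions in $E$, these are the elements of $f(Y)$, and $f'(y)$ is among them. The claim is proved.

Thus, in every model of $\Sigma$, every copy of $P$ is accompanied by a copy of some pin, placed as in the claim. For a given pin this is a first-order condition, so by compactness finitely many pins suffice.
Let $\Pi$ collect them for all of the finitely many pairs $(P,S)$, and apply Observation \ref{o:local}(ii).
\end{proof}

\subsection{An ontology with a functional successor}\label{s:succ}

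Assume now that $q$ is not tame. So some $q$-free structure $D$ has a nonempty finite subset $\{d_0,\ldots,d_\ell\}$, listed without repetitions, that lies in no finite seam. By Observation \ref{o:local}(i) we may take $D$ to be e.c.
For $n=\ell,\ell+1,\ldots$ the set $\{d_0,\ldots,d_n\}$ is not a seam. So Lemma \ref{l:pins} gives a pin $\pi_n=(V_n,S_n,y_n)\in\Pi$ and an embedding $f_n:V_n\to D$ such that
$$f_n(S_n)\subseteq\{d_0,\ldots,d_n\}\qquad\text{and}\qquad d_{n+1}:=f_n(y_n)\notin\{d_0,\ldots,d_n\}.$$

We would like $d_n\mapsto d_{n+1}$ to behave as a functional relation. The difficulty is that $d_{n+1}$ is determined by $f_n(S_n)$, which may lie anywhere among the earlier elements, while a guarded formula
sees only a bounded number of elements at a time. So the ontology will guess $f_n(S_n)$, and verify each guessed element by walking along the sequence from $d_0$. The walk never passes $d_n$, so it
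uses only successors that are already known to be unique.

An {\em instruction} is a member of $\Pi\cup\{0,\ldots,\ell\}$. We use constants $c_0,\ldots,c_\ell$ and the following fresh symbols: a binary $\Succ$, a unary $\Do_\iota$ for each instruction $\iota$,
and a binary $\Is_v$ and a ternary $\Find_v$ for each element $v$ of a pin in $\Pi$. For a finite $\sigma$-structure $V$, let $\Delta_V$ be the quantifier-free formula saying that $v\mapsto x_v$ is an embedding of $V$.

Free variables below are universally quantified. Each existential quantifier is understood to have a fresh relation symbol as its guard. These guards can always be interpreted as full relations,
and we omit them. The GF ontology $\OO_0$ consists of:

\begin{enumerate}\itemsep2pt
\item[(a1)] exactly one of the atoms $\Do_\iota(u)$ holds;
\item[(a2)] $\Is_v(u,x)\to\neg\Is_{v'}(u,x)$, for $v\neq v'$;
\item[(a3)] $\Succ(u,u')\wedge\Do_i(u)\to u'=c_i$, for $0\leq i\leq\ell$;
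\item[(a4)] for each $\pi=(V,S,y)\in\Pi$, the conjunction $\Succ(u,u')\wedge\Do_\pi(u)$ implies
$$\exists (x_v)_{v\in V}\;\Big(\Delta_V\;\wedge\; x_y=u'\;\wedge\;\bigwedge_{v\in V}\Is_v(u,x_v)\;\wedge\;\bigwedge_{v\in S}\Find_v(u,x_v,c_0)\Big);$$
\item[(a5)] $\Find_v(u,x,z)\wedge\Is_v(u,z)\to x=z$;
\item[(a6)] $\Find_v(u,x,z)\wedge\neg\Is_v(u,z)\to z\neq u\;\wedge\;\exists z'\,(\Succ(z,z')\wedge\Find_v(u,x,z'))$.
\end{enumerate}

\begin{lemma}\label{l:succ}
In a $q$-free model of $\OO_0$, every element reachable from $c_0$ by a $\Succ$-path has at most one $\Succ$-successor.
\end{lemma}

\begin{proof}
Let $c_0=e_0,e_1,\ldots,e_n$ be a $\Succ$-path. By induction on $n$, assume that $e_{i+1}$ is the only successor of $e_i$, for each $i<n$.

We first show that, for each $v$, at most one $x$ satisfies $\Find_v(e_n,x,e_0)$. Suppose that $i\leq n$, that $\Find_v(e_n,x,e_i)$ holds, and that $\Is_v(e_n,e_i)$ does not. By (a6), $e_i\neq e_n$, so $i<n$, and then
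$\Find_v(e_n,x,e_{i+1})$ holds. Starting from $i=0$, we therefore arrive at the least $i\leq n$ with $\Is_v(e_n,e_i)$, and (a5) gives $x=e_i$. This $i$ does not depend on $x$.

Now let $e$ and $e'$ be successors of $e_n$. If the instruction of $e_n$ is a number, then $e=e'$ by (a3). If it is a pin $(V,S,y)$, then (a4) gives embeddings $f,f'$ of $V$ with $f(y)=e$ and $f'(y)=e'$.
They agree on $S$, by the previous paragraph. So $e'=f(v)$ for some $v\in V$. Both $\Is_y(e_n,e')$ and $\Is_v(e_n,e')$ hold, so $v=y$ by (a2), and $e'=e$.
\end{proof}

\subsection{The reduction}\label{s:red}

For a domino system $\TT$, let $\OO_\TT$ be $\OO_0$ together with the following axioms, over fresh binary symbols $\Cell$ and $\Tile_t$, for $t\in\Theta$:

\begin{enumerate}\itemsep2pt
\item[(a7)] $\Cell(c_0,c_0)$, and $\Cell(u,z)$ implies exactly one of the atoms $\Tile_t(u,z)$;
\item[(a8)] $\Cell(u,z)$ implies
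\begin{multline*}
\exists u',z'\;\Big(\Succ(u,u')\wedge\Succ(z,z')\wedge\Cell(u',z)\wedge\Cell(u,z')\;\wedge\\
\bigvee_{(t,t')\in\Hor}\!\!\big(\Tile_t(u,z)\wedge\Tile_{t'}(u',z)\big)\;\wedge\!\!
\bigvee_{(t,t')\in\Ver}\!\!\big(\Tile_t(u,z)\wedge\Tile_{t'}(u,z')\big)\Big).
\end{multline*}
\end{enumerate}

For a word $w=t_0\ldots t_r$, let $\AAA_w$ consist of the atoms $\Succ(c_i,c_{i+1})$ for $i<r$, and $\Tile_{t_i}(c_i,c_0)$ for $i\leq r$. The constants $c_i$ with $i>\ell$ are new.
By Fact \ref{f:domino}(i), Theorem \ref{t:neq} follows from two lemmas.

\begin{lemma}\label{l:yes}
If some tiling starts with $w$, then $\OO_\TT\wedge\AAA_w\not\models q$.
\end{lemma}

\begin{lemma}\label{l:no}
If $\OO_\TT\wedge\AAA_w\not\models q$, then some tiling starts with $w$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:yes}]
Let $\tau$ be such a tiling. We expand the $q$-free structure $D$. Interpret $c_i$ as $d_i$, and let $\Succ$ consist of the pairs $(d_n,d_{n+1})$. The instruction of $d_n$ is $n+1$ for $n<\ell$, and $\pi_n$ for $n\geq\ell$.
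All other elements get the instruction $0$. For $n\geq\ell$ add the atoms
\begin{itemize}\itemsep0pt
\item $\Is_v(d_n,f_n(v))$, for $v\in V_n$;
\item $\Find_v(d_n,d_j,d_i)$, for $v\in S_n$, $f_n(v)=d_j$, and $i\leq j$.
\end{itemize}
Finally add $\Cell(d_i,d_j)$ and $\Tile_{\tau(i,j)}(d_i,d_j)$ for all $i,j$.

Axiom (a2) holds because $f_n$ is injective, and $f_n$ is the witness for (a4). For an atom $\Find_v(d_n,d_j,d_i)$ we have $i\leq j\leq n$, and $\Is_v(d_n,d_i)$ holds exactly when $i=j$. This gives (a5) and (a6).
The other axioms, and $\AAA_w$, hold by construction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:no}]
Take a $q$-free model. By (a7) and (a8) there is an infinite $\Succ$-path $c_0=e_0,e_1,\ldots$, possibly with repetitions. By Lemma \ref{l:succ}, $e_{i+1}$ is the only successor of $e_i$. So, by (a8) and induction,
$\Cell(e_i,e_j)$ holds for all $i,j$. Let $\tau(i,j)$ be the unique $t$ with $\Tile_t(e_i,e_j)$. This is a tiling, by (a8) again. It starts with $w$, because $\AAA_w$ forces $e_i=c_i$ for $i\leq r$.
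\end{proof}

\section{Proof of Theorem \ref{t:neg}}\label{s:neg}

We use two operations on a structure $D$. The {\em pullback} of $D$ along a map $h:X\to D$ is the structure on $X$ in which $R(\bar x)$ holds if and only if $D\models R(h(\bar x))$.
To {\em cut} a pair of distinct elements is to delete all atoms that contain both of them.

\begin{lemma}\label{l:dense}
Let $q$ be any query. Suppose that all pullbacks of a finite structure $Q$ are $q$-free, and that cutting some pair $\{x,y\}$ in $Q$ gives a structure satisfying $q$. Then $q$ is hard.
\end{lemma}

Let us first see how this implies the theorem. Let $q$ have no inequalities, so that pullbacks of $q$-free structures are $q$-free. Call $q$ {\em cut-closed} if cutting a pair in a $q$-free structure
always gives a $q$-free structure. This property is decidable, since a counterexample can be restricted to the at most $m$ elements of a match. There are two cases.

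\medskip\noindent
{\sc Case 1.} $q$ is cut-closed.

For each structure $F$ with at most $m$ elements that satisfies $q$, let $q_F$ be the following conjunctive query. Its variables are the elements of $F$, and its positive atoms are the atoms of $F$.
It also contains every clique-guarded negated atom that is true in $F$. Clearly $q$ implies the union of the queries $q_F$.

Conversely, suppose $h$ is a match of $q_F$ in a $q$-free structure. Take the pullback along $h$, and cut, one by one, all pairs that are not adjacent in $q_F$. The result is $q$-free.
But it is $F$ itself, which is a contradiction. So $q$ is equivalent to the union of the queries $q_F$.

Finally, a query without inequalities, whose negated atoms are all clique-guarded, is tame. Indeed, by Observation \ref{o:clique}, a match in $D^t_B$ projects to a match in $D$, so every subset of a $q$-free structure is a seam.

\medskip\noindent
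{\sc Case 2.} $q$ is not cut-closed.

Then $q$ is hard, by Lemma \ref{l:dense}. By Theorem \ref{t:tame} it is not tame, and so it is not equivalent to a query of the form considered in Case 1.

\begin{proof}[Proof of Lemma \ref{l:dense}]
We obtain a guard for all pairs in a product of two sets. The encoding of tilings on such a product is then standard (compare \cite{Ros}). Let $S=Q\setminus\{x,y\}$, and use the elements of $S$ as constants.
Take further constants $c',c_0,c_1,\ldots$, and fresh symbols $X,Y,\Succ,\Tile_t$. For a domino system $\TT$ the ontology says:
\begin{enumerate}\itemsep2pt
\item[(b1)] $X(c_0)$, $Y(c')$, and $X$ is disjoint from $Y$;
\item[(b2)] if $X(u)$, then sending $x$ to $u$, and $S$ to the corresponding constants, is an embedding of $Q[S\cup\{x\}]$; likewise for $Y$ and $y$;
\item[(b3)] $X(u)\to\exists u'\,(\Succ(u,u')\wedge X(u'))$; likewise for $Y$;
\item[(b4)] $\alpha\wedge X(u)\wedge Y(z)\to\bigvee_t\Tile_t(u,z)$, for every $\sigma$-atom $\alpha$ with arguments in $S\cup\{u,z\}$ that contains both $u$ and $z$;
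\item[(b5)] $\neg\exists u,u',z\,(\Succ(u,u')\wedge\Tile_t(u,z)\wedge\Tile_{t'}(u',z))$, for $(t,t')\notin\Hor$;
\item[(b6)] $\neg\exists u,z,z'\,(\Succ(z,z')\wedge\Tile_t(u,z)\wedge\Tile_{t'}(u,z'))$, for $(t,t')\notin\Ver$.
\end{enumerate}
A word $w=t_0\ldots t_r$ is given by the atoms $X(c_i)$ and $\Tile_{t_i}(c_i,c')$ for $i\leq r$, and $\Succ(c_i,c_{i+1})$ for $i<r$.

Suppose a tiling $\tau$ starts with $w$. Take the pullback of $Q$ in which $x$ is replaced by $x_0,x_1,\ldots$ and $y$ by $y_0,y_1,\ldots$. Let these two sequences be $X$ and $Y$, with $\Succ$ the successor on each.
Put $c_i=x_i$ and $c'=y_0$, and add the atoms $\Tile_{\tau(i,j)}(x_i,y_j)$. This is a $q$-free model.

Conversely, take a $q$-free model. Choose infinite $\Succ$-paths $x_0,x_1,\ldots$ in $X$ and $y_0,y_1,\ldots$ in $Y$, beginning with $c_0,\ldots,c_r$ and with $c'$ respectively. For all $i,j$, some $\sigma$-atom over
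$S\cup\{x_i,y_j\}$ contains both $x_i$ and $y_j$. Otherwise, by (b1) and (b2), this set would induce a copy of $Q$ with the pair $\{x,y\}$ cut, and $q$ would hold. So by (b4) each pair $(x_i,y_j)$ carries a tile.
Choose one for each pair, taking $t_i$ for $(x_i,y_0)$ when $i\leq r$. By (b5) and (b6) this is a tiling that starts with $w$. Now apply Fact \ref{f:domino}(i).
\end{proof}

\section{Proof of Theorem \ref{t:sjf}}\label{s:sjf}

\subsection{Plain queries are tame}

Let $q$ be a union of plain conjunctive queries, let $D$ be $q$-free, and let $A\subseteq D$ be finite. A {\em component} of a disjunct is a connected component of its adjacency graph, together with all literals within it.
The literals of a component are positive or clique-guarded. All other literals of the disjunct are inequalities between components.

A partial assignment $p$ of the variables of a component $\gamma$ is a {\em kernel} if, for every finite $F\subseteq D$, it extends to a match of $\gamma$ in $D$ which sends all the remaining variables outside $F$.
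Every match is a kernel, so it extends a minimal one.

There are only finitely many minimal kernels. Otherwise there would be an infinite sequence of distinct ones, all with the same domain, along which each variable is either constant or takes pairwise distinct values.
Their constant part would be a kernel too, and a smaller one.

Let $B$ consist of $A$ and the values of all minimal kernels of all components. We show that the finite set $B$ is a seam. Suppose a disjunct has a match $g$ in $D^t_B$. By Observation \ref{o:clique}, $g$ projects to a match of each component in $D$.
Shrink each of these matches to a minimal kernel. Then extend the kernels to matches again, one after another, each time avoiding $B$ and all values used so far.

Consider an inequality between two components. If both its variables lie in the kernels, then they have the same values in $B$ as under $g$, and the inequality holds.
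Otherwise it holds by the choice of the extensions. So $D\models q$, which is a contradiction.

\subsection{The converse}

Let $q$ be as in the second part of the theorem, and not plain.

\medskip\noindent
{\sc Case 1.} Some negated atom $\neg\alpha$ has distinct variables $x,y$ that are not adjacent.

Let $Q$ be the structure on the variables of $q$ formed by $\alpha$ and the positive atoms. No relation symbol is repeated, so the identity is the only assignment that satisfies the positive atoms in $Q$.
It violates $\neg\alpha$, so all pullbacks of $Q$ are $q$-free. Cutting $\{x,y\}$ deletes just $\alpha$, and makes the identity a match. So Lemma \ref{l:dense} applies.

\medskip\noindent
{\sc Case 2.} All negated atoms are clique-guarded.

Then $q$ has an inequality $x\neq y$ with $x,y$ in one connected component, but not adjacent. Let $v_0,\ldots,v_{r-1}$ be the other variables of this component. For $n\in\NN$ put
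$$h_n(v_i)=n+i,\qquad h_n(x)=h_n(y)=n+r.$$
Let $D$ consist of the images, under all $h_n$, of the positive atoms of this component, together with a disjoint copy of the remaining positive atoms of $q$.
For each variable $v$ the map $n\mapsto h_n(v)$ is injective. As no relation symbol is repeated, and the component is connected, every assignment satisfying its positive atoms in $D$ is some $h_n$.
So $D$ is $q$-free.

Let $B\supseteq\{0,\ldots,r-1\}$ be finite, and let $n+r$ be the least number outside $B$. In $D^2_B$ send $v_i$ to $n+i$, send $x$ and $y$ to the two copies of $n+r$, and send the other variables to their places in the first copy of $D$.
This assignment is injective and satisfies the positive atoms, and the negated relations are empty. So it is a match, and $B$ is not a seam. Hence $q$ is not tame, and Theorem \ref{t:neq} applies.\qed

\section{Finite entailment. Proof of Theorem \ref{t:fin}}\label{s:fin}

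\subsection{Hard queries}

Consider the ontologies of Section \ref{s:red} and of Lemma \ref{l:dense}, with no input word. We showed that they entail $q$ if $\TT$ has no tiling. By Fact \ref{f:domino}(ii) it is enough to find finite $q$-free
models when $\TT$ has a tiling of period $p$.

In Lemma \ref{l:dense}, take the indices of $x_i$ and $y_j$ modulo $p$. In Lemma \ref{l:yes}, replace $p$ by a multiple greater than $\ell$. Keep only $d_0,\ldots,d_{p-1}$ and the sets $f_n(V_n)$ for $\ell\leq n<p-1$, and keep the atoms
$\Is_v(d_n,\cdot)$ and $\Find_v(d_n,\cdot,\cdot)$ only for these $n$. Give $d_{p-1}$ the instruction $0$ and the successor $d_0$. All the axioms still hold.

\subsection{Tame queries}

We need to replace the tree of Section \ref{s:tame} by a finite graph. Let $I$ be a multigraph with edge set $L$. A graph $\Gamma$ {\em covers} $I$ if it is mapped onto $I$ so that the edges at each vertex correspond bijectively to the edges at its image.
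For $\beta\subseteq L$, let $[g]_\beta$ be the set of vertices reachable from $g\in\Gamma$ by edges lying over $\beta$. A {\em coset cycle} of length $r\geq2$ is a cyclic sequence $(g_i,\beta_i)_{i\in\mathbb Z_r}$ such that, for all $i$,
$$g_{i+1}\in[g_i]_{\beta_i}\qquad\text{and}\qquad [g_i]_{\beta_{i-1}\cap\beta_i}\cap[g_{i+1}]_{\beta_i\cap\beta_{i+1}}=\emptyset.$$

\begin{fact}[Otto \cite{Ott}]\label{f:otto}
For every $N\geq 2$, every finite connected multigraph $I$ without loops has a finite connected cover with no coset cycle of length at most $N$.
\end{fact}

In the language of \cite{Ott}, the cover is a connected component of the Cayley graph of a finite $N$-acyclic groupoid over $I$. The absence of coset cycles of length two gives
\begin{equation}\label{e:two}
[g]_\beta\cap[g]_{\beta'}=[g]_{\beta\cap\beta'}.
\end{equation}

Let $\OO$, $q$, $M$, $D$ and $n$ be as at the end of Section \ref{s:simplify}. A {\em chart} is a triple $(P,\nu,\varepsilon)$, where $P$ is a piece, $\nu:P\to\{1,\ldots,n\}$ is an injective {\em naming}, and $\varepsilon\in\{0,1\}$.
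Two charts are equivalent if they have the same bit and the same set of names, and the name-preserving bijection preserves profiles, constants, and membership and non-membership in $M$.
There are finitely many equivalence classes, which we call {\em sites}.

Whenever the namings of charts $(P,\nu,0)$ and $(P',\nu',1)$ agree on $P\cap P'$, join their sites by an edge labelled with $\nu(P\cap P')$. We keep one edge for each pair of sites and each label.
By Lemma \ref{l:meet}, the label of an edge names a seam at both ends, and it has the same profile at both. Let $I$ be a connected component of this multigraph, and let $\Gamma$ be its cover from Fact \ref{f:otto}, for $N=m$.

For each vertex $g$ of $\Gamma$ choose a chart of its site, and take a copy $P_g$ of the substructure of $D$ on its piece. Call it a {\em patch}. For each edge of $\Gamma$, and each name in its label, identify the elements with this name in the two patches.
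Let $G$ be the resulting finite structure. An element $x$ of $G$ has the same name in all its patches. Let $\beta(x)$ be the set of edges of $I$ whose label contains this name.
If $x\in P_g$, then the patches containing $x$ are exactly those at $[g]_{\beta(x)}$.

\begin{lemma}\label{l:overlap}
The intersection of two patches represents a seam of $D$ in each of them, and has the same profile in both.
\end{lemma}

\begin{proof}
Let $Y=P_g\cap P_{g'}$. By (\ref{e:two}), or by connectedness if $Y$ is empty, there is a path from $g$ to $g'$ all of whose labels contain the names of all elements of $Y$.
Conversely, a name that occurs in all these labels names an element of $Y$. So $Y$ is named by the intersection of the labels. Go along the path, and intersect the labels one at a time.
At each step we intersect two seams, which gives a seam by Lemma \ref{l:meet}, and then we cross an edge, which preserves its profile.
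\end{proof}

In particular, the patches are induced substructures of $G$.

\begin{lemma}\label{l:finfree}
$G$ is $q$-free.
\end{lemma}

\begin{proof}
Let $X\subseteq G$ have at most $m$ elements. Call two elements {\em neighbours} if they lie in a common patch. Following \cite{Ott12}, we show that the neighbour graph on $X$ is chordal, and that each of its cliques lies in a patch.

Suppose $(x_i)_{i\in\mathbb Z_r}$ is a cycle without chords, with $r\geq4$. Choose $g_i$ with $x_{i-1},x_i\in P_{g_i}$, and put $\beta_i=\beta(x_i)$. Then $g_{i+1}\in[g_i]_{\beta_i}$. A patch at a vertex of
$[g_i]_{\beta_{i-1}\cap\beta_i}\cap[g_{i+1}]_{\beta_i\cap\beta_{i+1}}$ would contain both $x_{i-1}$ and $x_{i+1}$. So we have a coset cycle, which is impossible.

Suppose $Y=\{x_i:i\in\mathbb Z_r\}$ is a minimal clique that lies in no patch, so $r\geq3$. Choose $g_i$ with $Y\setminus\{x_i\}\subseteq P_{g_i}$, and put $\beta_i=\bigcap_{j\neq i,i+1}\beta(x_j)$.
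By (\ref{e:two}), $g_{i+1}\in[g_i]_{\beta_i}$. Every patch at $[g_i]_{\beta_{i-1}\cap\beta_i}$ contains $Y\setminus\{x_i\}$. So a patch at a common vertex of two consecutive such sets would contain $Y$, and again we have a coset cycle.

By \cite{BFMY}, these two properties mean that the hypergraph of the sets $X\cap P_g$ has a join tree. That is, there is a tree with nodes $t$ labelled by vertices $g_t$ of $\Gamma$, such that every set $X\cap P_g$ lies in some $P_{g_t}$,
and for each $x\in X$ the nodes $t$ with $x\in P_{g_t}$ form a subtree.

Put a copy of $D$, containing $P_{g_t}$ as its piece, at each node $t$. Glue neighbouring copies along $P_{g_t}\cap P_{g_{t'}}$. By Lemma \ref{l:overlap} this is a tree of copies of $D$, so it is $q$-free.
Each $x\in X$ is represented in it by a single element, which lies in the copy at $t$ exactly when $x\in P_{g_t}$. Hence $G[X]$ embeds in it, and is $q$-free too.
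\end{proof}

Let $E$ be the substructure of $G$ on the elements that represent elements of $M$. It is nonempty, because every site of $I$ is joined to a site of every piece. Every label contains the names of all constants, and $\Gamma$ is connected, so each constant has exactly one representative.

Finally, take a rule $\forall\bar x\,(\alpha\to\gamma)$ of $\OO$, and a tuple satisfying $\alpha$ in $E$. It lies in a patch $P_g$, with chart $(P,\nu,\varepsilon)$, and represents a tuple $\bar a$ with $M\models\alpha(\bar a)$.
Take $P'$ from Observation \ref{o:piece}, and a naming $\nu'$ of $P'$ that agrees with $\nu$ on $P\cap P'$. The chart $(P',\nu',1-\varepsilon)$ yields an edge of $I$, and so an edge of $\Gamma$ at $g$.
The patch at its other end contains our tuple, together with witnesses for $\gamma$ that belong to $E$. So $E$ is a finite $q$-free model of $\OO$, and Theorem \ref{t:fin} is proved.\qed

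\begin{thebibliography}{99}

\bibitem{BGO} V.~B\'ar\'any, G.~Gottlob, and M.~Otto.
\newblock Querying the guarded fragment.
\newblock {\em Logical Methods in Computer Science}, 10(2), 2014.

\bibitem{BCS} V.~B\'ar\'any, B.~ten Cate, and L.~Segoufin.
\newblock Guarded negation.
\newblock {\em J. ACM}, 62(3), 2015.

\bibitem{BFMY} C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis.
\newblock On the desirability of acyclic database schemes.
\newblock {\em J. ACM}, 30(3), 1983.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\newblock {\em The Classical Decision Problem}.
\newblock Springer, 1997.

\bibitem{Che} G.~Cherlin.
\newblock Forbidden substructures and combinatorial dichotomies: WQO and universality.
\newblock {\em Discrete Mathematics}, 311, 2011.

\bibitem{CSS} G.~Cherlin, S.~Shelah, and N.~Shi.
\newblock Universal graphs with forbidden subgraphs and algebraic closure.
\newblock {\em Advances in Applied Mathematics}, 22, 1999. arXiv:math/9809202.

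\bibitem{CLP} G.~Cima, M.~Lenzerini, and A.~Poggi.
\newblock Answering conjunctive queries with inequalities in DL-Lite$_{\mathcal R}$.
\newblock In {\em AAAI}, 2020.

\bibitem{Cou} B.~Courcelle.
\newblock The monadic second-order logic of graphs, II: Infinite graphs of bounded width.
\newblock {\em Mathematical Systems Theory}, 21, 1989.

\bibitem{FK} Z.~F\"uredi and P.~Komj\'ath.
\newblock On the existence of countable universal graphs.
\newblock {\em J. Graph Theory}, 25:53--58, 1997.

\bibitem{Gra} E.~Gr\"adel.
\newblock On the restraining power of guards.
\newblock {\em J. Symbolic Logic}, 64(4), 1999.

\bibitem{GIKK} V.~Guti\'errez-Basulto, Y.~Ib\'a\~nez-Garc\'ia, R.~Kontchakov, and E.~V. Kostylev.
\newblock Queries with negation and inequalities over lightweight ontologies.
\newblock {\em J. Web Semantics}, 35:184--202, 2015.

\bibitem{Hod} W.~Hodges.
\newblock {\em Model Theory}.
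\newblock Cambridge University Press, 1993.

\bibitem{MO25} J.~Marcinkowski and P.~Ostropolski-Nalewaja.
\newblock On the entailment problem for DL-Lite$_{core}$ ontologies and conjunctive queries with negation.
\newblock arXiv:2510.23490, 2025.

\bibitem{MO26} J.~Marcinkowski and P.~Ostropolski-Nalewaja.
\newblock Someone slept in my bed! On the entailment problem for conjunctive queries with safe negation over DL-Lite$_{core}$ knowledge bases.
\newblock arXiv:2607.05336, 2026.

\bibitem{Ott12} M.~Otto.
\newblock Highly acyclic groups, hypergraph covers, and the guarded fragment.
\newblock {\em J. ACM}, 59(1), 2012.

\bibitem{Ott} M.~Otto.
\newblock Acyclicity in finite groups and groupoids.
\newblock arXiv:1806.08664.

\bibitem{Ros} R.~Rosati.
\newblock The limits of querying ontologies.
\newblock In {\em ICDT}, 2007.

\bibitem{See} D.~Seese.
\newblock The structure of the models of decidable monadic theories of graphs.
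\newblock {\em Annals of Pure and Applied Logic}, 53, 1991.

\end{thebibliography}

\end{document}
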